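\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\refname}{Bibliography}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\area}{\operatorname{area}}

\title{Ideal Fuchsian polyhedra and Voronoi cells of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schlenker and Fillastre, each complete hyperbolic metric of finite area on a punctured surface of genus $g>1$ is induced on the boundary of exactly one ideal Fuchsian polyhedron. We give a short proof of this theorem and of its extension to prescribed cone angles, which contains the discrete uniformization theorem for hyperbolic polyhedral metrics. The proof rests on a formula expressing each cone angle as a weighted area of the Voronoi cell of a cusp.
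\end{abstract}

\section{Introduction}

\subsection{Realization theorems on the sphere}

The surface of a convex polytope in $\R^3$ is a sphere that is flat away from finitely many cone points, all of angle less than $2\pi$. Alexandrov~\cite{Alex} showed that each metric of this kind comes from exactly one convex polytope, provided that doubled polygons are allowed. His proof uses a continuity method. Bobenko and Izmestiev~\cite{BI} later found the polytope as a critical point of a functional defined on polytopes with cone singularities inside.

Let $S_g$ be a closed oriented surface of genus $g$, and let $S_{g,n}$ be this surface with $n>0$ marked points. We always assume that $2g-2+n>0$. A \emph{cusp metric} on $S_{g,n}$ is a complete hyperbolic metric of finite area on the complement of the marked points. Rivin~\cite{Ri} proved that each cusp metric on $S_{0,n}$ comes from exactly one convex ideal polyhedron in $\HH^3$, again possibly a doubled polygon. A variational proof is due to Springborn~\cite{Spr}.

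\subsection{Ideal Fuchsian polyhedra}

Now let $g>1$. A \emph{Fuchsian manifold} is a quotient $F$ of $\HH^3$ by a discrete group of orientation-preserving isometries that is isomorphic to $\pi_1(S_g)$ and preserves a plane and both of its sides. The plane projects to a closed hyperbolic surface, the \emph{core} of $F$. Choose a nonempty finite set in one of the two components of $\partial_\infty F$, lift it to $\partial_\infty\HH^3$, take the closed convex hull, and project back to $F$. The result is an \emph{ideal Fuchsian polyhedron}. It is bounded by the core and by a polyhedral surface with a cusp metric, called its \emph{upper boundary}.

\begin{thm}\label{fuchs}
Let $g>1$ and $n>0$. Each cusp metric on $S_{g,n}$ is isometric to the upper boundary of an ideal Fuchsian polyhedron $P$ in a Fuchsian manifold $F$. The metric determines the pair $(F,P)$ up to isometry.
\end{thm}

Schlenker~\cite{Sch} and Fillastre~\cite{Fil} obtained this by the continuity method. Prosanov~\cite{Pro} gave a variational proof of a stronger statement, in which cone angles are prescribed along rays inside the polyhedron. That statement is Theorem~\ref{main} below, and our purpose is to give a simpler proof of it.

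\subsection{Discrete conformal equivalence}

A \emph{polyhedral metric} on $S_{g,n}$ is a metric glued from compact hyperbolic triangles whose vertices are the marked points $B_1,\dots,B_n$. Its \emph{curvature} at $B_i$ is $2\pi-\omega_i$, where $\omega_i$ is the cone angle. Triangulations may have loops and multiple edges. In this subsection and in Subsection~\ref{secdc}, metrics and triangulations are taken up to isotopy fixing the marked points.

A geodesic triangulation is \emph{Delaunay} if, whenever the two triangles at an edge are laid out in $\HH^2$, the open circumdisc of one misses the opposite vertex of the other. (The circumdisc is the convex region bounded by the circle, horocycle or hypercycle through the vertices.) \emph{Discrete conformal equivalence} is the equivalence relation generated by the following one: two polyhedral metrics have a common Delaunay triangulation, and there are $u_1,\dots,u_n\in\R$ such that the two lengths $a,a'$ of any edge $B_iB_j$ satisfy
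\begin{equation}\label{scaling}
\sinh(a'/2)=e^{u_i+u_j}\sinh(a/2).
\end{equation}
The next theorem is due to Gu, Guo, Luo, Sun and Wu~\cite{GGLSW}.

\begin{thm}\label{unif}
Let $\kappa_1,\dots,\kappa_n$ be real numbers such that
\begin{equation}\label{GB}
\kappa_i<2\pi\ \text{ for all } i,\qquad \sum_{i}\kappa_i>2\pi(2-2g).
\end{equation}
Then each discrete conformal class of polyhedral metrics on $S_{g,n}$ contains exactly one metric with curvatures $\kappa_1,\dots,\kappa_n$.
\end{thm}

As in~\cite{Pro}, we deduce both Theorem~\ref{fuchs} and Theorem~\ref{unif} from Theorem~\ref{main}.

\subsection{Related work and the idea of the proof}

The closest work is~\cite{Pro}, and we take our setting from it: prismatic complexes, their parametrization by horocycles, and the link with the Epstein--Penner construction~\cite{EP,Pen}. The prisms and their relation to~\eqref{scaling} appear earlier in work of Leibon~\cite{Lei} and of Bobenko, Pinkall and Springborn~\cite{BPS}. The proof in~\cite{Pro} maximizes the discrete Hilbert--Einstein functional. It differentiates the volume by the Schl\"afli formula, computes the Hessian, checks regularity where the triangulation changes, and then estimates the angles of degenerating complexes. Bobenko and Lutz~\cite{BL} use the same functional in a setting that also allows hyperideal vertices. The proof in~\cite{GGLSW} constructs a $C^1$ diffeomorphism between two Teichm\"uller spaces and obtains existence by a continuity argument. Uniformization of noncompact polyhedral surfaces was recently derived in~\cite{LLRZ} from general realization and rigidity theorems for convex surfaces, among them those of~\cite{LW,Zh}.

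We replace this analysis by one identity. Choose a horocycle at each cusp. Let $b$ be the largest of the signed distances to these horocycles, counted positively towards the cusps, and let $V_i$ be the set where the $i$-th distance is the largest. We show that the convex complex corresponding to these horocycles has cone angles
\[
\omega_i=\int_{V_i}\bigl(1+e^{-2b}\bigr)^{-3/2}\,dA .
\]
To our knowledge this formula is new. Its right-hand side involves no triangulation. It is a partial derivative of the integral of an increasing convex function of $b$, and $b$ is a maximum of affine functions of the parameters. Convexity and growth at infinity of the resulting functional can then be read off from the integrand.

Prescribing the masses of Voronoi cells by convex minimization is the standard method of semi-discrete optimal transport; see Aurenhammer, Hoffmann and Aronov~\cite{AHA} and Gu, Luo, Sun and Yau~\cite{GLSY}. Functionals with a nonlinear integrand such as ours occur in the unbalanced version of that theory~\cite{BSW}. Bertrand~\cite{Ber} applied optimal transport to a different problem on Fuchsian convex surfaces, the prescription of Gauss curvature in Minkowski space. Voronoi decompositions of cusped surfaces go back at least to~\cite{BE,EP}.

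\subsection{Overview of the paper}

Section~\ref{HG} contains the facts on horocycles, triangulations and prisms that we need, with proofs. In Section~\ref{PC} we state the main theorem and derive Theorem~\ref{fuchs} from it. In Section~\ref{SP} we parametrize convex complexes, prove the angle formula, and derive Theorem~\ref{unif}. The minimization is done in Section~\ref{VA}.

The proof of the main theorem uses only textbook hyperbolic geometry. The derivation of the two theorems above uses in addition the standard description of Delaunay triangulations, quoted before Lemma~\ref{del}.

\section{Hyperbolic geometry}\label{HG}

\subsection{Horocycles in the hyperboloid model}

We write the Minkowski product on $\R^{1,2}$ as
$\langle u,v\rangle=\frac12(u_0v_2+u_2v_0)-u_1v_1$ and put $m(x,t)=(1,x,x^2+t)$. Then
\[
\langle m(x,t),m(x',t')\rangle=\tfrac12\bigl((x-x')^2+t+t'\bigr).
\]
The map $(x,y)\mapsto X=m(x,y^2)/y$ is an isometry from the upper half-plane onto a sheet $\HH^2$ of the hyperboloid $\langle X,X\rangle=1$.

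A horocycle is given by an equation $\langle X,\ell\rangle=1$ with a future light-like vector $\ell$, and we identify it with $\ell$. The signed distance from $X$ to it, positive inside the horodisc, is $-\log\langle X,\ell\rangle$. An ideal point with a chosen horocycle is called \emph{decorated}. A geodesic with decorated ends $\ell,\ell'$ has a \emph{length} $l$, the signed distance between the horocycles (negative if they cross), and $\langle\ell,\ell'\rangle=2e^l$.

The horocycle $y=1$ is $\ell_\infty=(0,0,2)$, and the vectors $m(x,t)$ are exactly those whose product with $\ell_\infty$ is $1$. The horocycle of Euclidean diameter $D$ at $\xi\in\R$ is $\ell=\frac2D\,m(\xi,0)$, and the geodesic from $\ell_\infty$ to $\ell$ has length $-\log D$. We have
\begin{equation}\label{q}
\langle m(x,t),\ell\rangle=1+\frac{t-q_\ell(x)}{D},
\qquad\text{where}\quad q_\ell(x)=D-(x-\xi)^2 .
\end{equation}
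Note that the difference of any two functions $q_\ell$ is affine.

The vertices $\ell_1,\ell_2,\ell_3$ of a decorated ideal triangle $\Delta$ form a basis of $\R^{1,2}$. We define the vector $m_\Delta$ by
\[
\langle m_\Delta,\ell_1\rangle=\langle m_\Delta,\ell_2\rangle=\langle m_\Delta,\ell_3\rangle=1 .
\]

\subsection{Epstein--Penner triangulations}\label{secep}

Let $S$ be the surface $S_{g,n}$ with a cusp metric, and let $A_1,\dots,A_n$ be its cusps. Its area is $2\pi(2g-2+n)$. Fix disjoint embedded horodiscs at the cusps, and let $b_i\colon S\to\R$ be the signed distance to the boundary of the $i$-th one, positive inside. A \emph{decoration} $\rr\in\R^n$ is obtained by enlarging the $i$-th horodisc by the signed distance $r_i$, for every $i$. Let $\LL$ be the set of all lifts of the resulting horocycles to $\HH^2$. Put
\[
b_\rr=\max_i\,(b_i+r_i).
\]
The lift of this function to $\HH^2$ is $\max_{\ell\in\LL}(-\log\langle X,\ell\rangle)$. It tends to $+\infty$ in each cusp of $S$, so it is bounded below.

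Let $T$ be an ideal geodesic triangulation of $S$, and let $\widetilde T$ be its lift. Consider adjacent triangles $\Delta=\ell_1\ell_2\ell_3$ and $\ell_2\ell_3\ell_4$ of $\widetilde T$. Their common edge is \emph{legal} if $\langle m_\Delta,\ell_4\rangle\ge1$. Let $v_j$ be the absolute value of the determinant of the three vectors other than $\ell_j$. The diagonals of the quadrilateral cross, so Cramer's rule gives $v_1\ell_1+v_4\ell_4=v_2\ell_2+v_3\ell_3$. Taking the product with $m_\Delta$, we see that the edge is legal if and only if
\begin{equation}\label{vol}
v_1+v_4\le v_2+v_3 .
\end{equation}
In particular, the condition is symmetric in the two triangles.

\begin{dfn}
We call $T$ an \emph{Epstein--Penner triangulation} for $\rr$ if all its edges are legal.
\end{dfn}

We will often use the following \emph{coordinates at the cusp $A_i$}. Choose the upper half-plane so that $\ell_\infty\in\LL$ is a lift of the horocycle at $A_i$. Its stabilizer is generated by a translation $x\mapsto x+L$ with $L>0$. The edges of $\widetilde T$ ending at $\infty$ are vertical lines over an increasing sequence $(x_k)_{k\in\mathbb Z}$, and $x_{k+N}=x_k+L$, where $N$ is the valence of $A_i$. Let $D_k$ and $q_k$ be the diameter and the function~\eqref{q} of the horocycle at $x_k$. Let $\Delta_k$ be the triangle with vertices $\infty,x_k,x_{k+1}$. The affine function $q_{k+1}-q_k$ is strictly increasing; let $c_k$ be its zero. Then $c_{k+N}=c_k+L$, and by~\eqref{q}
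\begin{equation}\label{ck}
m_{\Delta_k}=m(c_k,t_k),\qquad\text{where}\quad t_k=q_k(c_k)=q_{k+1}(c_k).
\end{equation}
Again by~\eqref{q}, the edge over $x_k$ is legal when $q_{k+1}(c_{k-1})\le t_{k-1}=q_k(c_{k-1})$, and only then. Thus
\begin{equation}\label{legal}
\text{the edge over $x_k$ is legal}\iff c_{k-1}\le c_k .
\end{equation}

The next lemma is classical~\cite{EP,Pen}. We include a proof, using edge flips as in~\cite{We}.

\begin{lm}\label{ep}
Fix a decoration $\rr$.
\begin{enumerate}
\item[(a)] An Epstein--Penner triangulation $T$ exists.
\item[(b)] For any such $T$ we have $\langle m_\Delta,\ell\rangle\ge1$ for all $\Delta\in\widetilde T$ and $\ell\in\LL$.
\item[(c)] If $T'$ is another one and the interiors of $\Delta\in\widetilde T$ and $\Delta'\in\widetilde T'$ meet, then $m_\Delta=m_{\Delta'}$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) For each $C$, only finitely many geodesics between cusps have length at most $C$. Indeed, for $\rr=0$ those leaving $A_i$ correspond to disjoint discs with diameters in $[e^{-C},1]$ that touch the real axis in $[0,L)$, and a change of $\rr$ alters lengths by a bounded amount. In particular, the lengths are bounded below.

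For a decorated triangle put $v(\Delta)=|\det(\ell_1,\ell_2,\ell_3)|$. The Gram matrix shows that $v(\Delta)^2$ is a constant multiple of $e^{l_1+l_2+l_3}$, where $l_j$ are the side lengths. So only finitely many triangulations have $v(T)=\sum_{\Delta\in T}v(\Delta)$ below a given bound, and some $T$ minimizes $v(T)$. An edge between two different triangles of $T$ is legal, since otherwise flipping it would decrease $v(T)$ by~\eqref{vol}. An edge with the same triangle on both sides ends at a cusp with $N=1$. There $c_k=c_{k-1}+L$, so this edge is legal too.

(b) A ray from an interior point of $\Delta$ to the centre of $\ell$ passes through finitely many triangles $\Delta=\Delta^0,\dots,\Delta^p$, and $\ell$ is a vertex of $\Delta^p$. The linear function $\langle m_{\Delta^{j-1}}-m_{\Delta^j},\cdot\,\rangle$ vanishes on the common edge of $\Delta^{j-1}$ and $\Delta^j$. As this edge is legal, the function is nonnegative on the side containing $\Delta^j$, and hence at $\ell$. Summing over $j$ gives $\langle m_\Delta,\ell\rangle\ge\langle m_{\Delta^p},\ell\rangle=1$.

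(c) A point $X\in\Delta$ is a nonnegative combination of the vertices of $\Delta$, so (b) gives $\langle m_\Delta,X\rangle\le\langle m_{\Delta'},X\rangle$. By symmetry, equality holds on $\Delta\cap\Delta'$, and this set spans $\R^{1,2}$.
\end{proof}

\subsection{Voronoi cells}

The \emph{Voronoi cell} of $A_i$ is the set
\[
V_i(\rr)=\{X\in S:\ b_i(X)+r_i=b_\rr(X)\}.
\]
In coordinates at $A_i$, it is the projection of
\[
W=\{X\in\HH^2:\ \langle X,\ell_\infty\rangle\le\langle X,\ell\rangle\ \text{ for all }\ell\in\LL\},
\]
and on $W$ we have $b_\rr=\log y$. Two different elements of the countable set $\LL$ have equal products with $X$ only along a geodesic. Hence the cells $V_i(\rr)$ overlap in sets of measure zero, and $W\cap\{0\le x<L\}$ projects bijectively to $V_i(\rr)$ up to such sets.

\begin{lm}\label{vor}
Let $T$ be an Epstein--Penner triangulation for $\rr$. In coordinates at $A_i$, define an $L$-periodic function $Q$ by $Q=q_k$ on $[c_{k-1},c_k]$. Then
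\[
W=\{(x,y):\ y^2\ge Q(x)\}\qquad\text{and}\qquad Q\ge e^{2\inf b_\rr}>0 .
\]
In particular, $D_k\ge t_k\ge e^{2\inf b_\rr}$ for all $k$.
\end{lm}

\begin{proof}
The function $Q$ is well defined by~\eqref{ck} and~\eqref{legal}. Let $\ell\in\LL\setminus\{\ell_\infty\}$. By Lemma~\ref{ep}(b) and~\eqref{q}, we have $q_\ell(c_k)\le t_k$ for all $k$. So the affine function $q_k-q_\ell$ is nonnegative at $c_{k-1}$ and at $c_k$, and hence between them. Therefore $Q=\max_\ell q_\ell$. By~\eqref{q}, the inequality $\langle X,\ell_\infty\rangle\le\langle X,\ell\rangle$ says that $y^2\ge q_\ell(x)$. This gives the description of $W$. The bound on $Q$ follows because $\log y=b_\rr\ge\inf b_\rr$ on $W$. Finally, $D_k\ge q_k(c_k)=t_k=Q(c_k)$.
\end{proof}

\subsection{Prisms}

Take a nondegenerate compact triangle $B_1B_2B_3$ in a plane of $\HH^3$, and erect perpendicular rays at its vertices, all on the same side. Let $A_1,A_2,A_3$ be their ideal endpoints. The convex hull of the six points is a \emph{prism}. It has a \emph{lower} face $B_1B_2B_3$, an \emph{upper} face $A_1A_2A_3$, and three \emph{lateral} faces. We decorate $A_j$ by the horosphere through $B_j$, which is the one tangent to the lower plane. This decorates the upper face.

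Write $\R^{1,3}=\R^{1,2}\oplus\R w$, where $w$ is orthogonal to $\R^{1,2}$ and $\langle w,w\rangle=-1$. If the lower plane is $\HH^2$, the decorated vertices are $\ell_j=B_j+w$. Then $\langle\ell_1,\ell_2\rangle=\langle B_1,B_2\rangle-1$. So the length $l$ of an upper edge and the length $a$ of the edge below it satisfy
\begin{equation}\label{length}
e^{l/2}=\sinh(a/2).
\end{equation}
In the next lemma we place the upper face in $\HH^2$ instead.

\begin{lm}\label{prism}
Let $\Delta\subset\HH^2$ be a decorated ideal triangle.
\begin{enumerate}
\item[(a)] A prism with decorated upper face $\Delta$ exists if and only if $\langle m_\Delta,m_\Delta\rangle>-1$. Up to reflection in $\HH^2$, its lower plane depends only on $m_\Delta$.
\item[(b)] Let $\Delta=\Delta_k$ in coordinates at a cusp. The dihedral angles of the prism at the upper edges over $x_k$ and $x_{k+1}$ are
\[
\arccos\frac{c_k-x_k}{\sqrt{1+D_k}}\qquad\text{and}\qquad\arccos\frac{x_{k+1}-c_k}{\sqrt{1+D_{k+1}}}.
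\]
Together with the dihedral angle at the lateral edge ending at $\infty$, they sum to $\pi$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) A plane touches the horospheres $\ell_1,\ell_2,\ell_3$ and has them on one side exactly when it has a unit normal $\nu$ with $\langle\nu,\ell_j\rangle=1$ for all $j$. The solutions are
\[
\nu=m_\Delta\pm\sqrt{1+\langle m_\Delta,m_\Delta\rangle}\;w .
\]
The points of tangency $\ell_j+\nu$ are the projections of the $\ell_j$ along $\nu$. They form a nondegenerate triangle exactly when $\nu\notin\R^{1,2}$.

(b) View $\HH^2$ as the vertical half-plane over the $x$-axis in the upper half-space. The lower plane touches the horosphere at height $1$, so it is a hemisphere of radius $1$, with some centre $O$. It touches the horosphere at $x_j$ externally, for $j=k,k+1$. Hence
\[
|O-x_j|^2=(1+D_j/2)^2-(D_j/2)^2=1+D_j .
\]
Subtracting these two equations shows that the $x$-coordinate of $O$ is a zero of $q_{k+1}-q_k$, so it is $c_k$. The three faces meeting at $\infty$ are vertical and lie over the sides of the Euclidean triangle $Ox_kx_{k+1}$. The dihedral angles between them are the angles of this triangle, and the claim follows.
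\end{proof}

\section{Prismatic complexes}\label{PC}

Let $T$ be an ideal triangulation of $S$ and let $\rr$ be a decoration. Suppose that each decorated triangle of $T$ is the upper face of a prism. By Lemma~\ref{prism}(a) these prisms are unique. By~\eqref{length}, the two lateral faces below an edge of $T$ are congruent, by an isometry that matches their horocycles.

\begin{dfn}[\cite{Pro}]
Gluing the prisms by these isometries gives the \emph{prismatic complex}, or simply \emph{complex}, $K(T,\rr)$. It is \emph{convex} if its total dihedral angle at each edge of $T$ is at most $\pi$.
\end{dfn}

The upper faces form the \emph{upper boundary}, which is $S$. The lower faces form the \emph{lower boundary}, which is $S_{g,n}$ with a polyhedral metric. Perpendiculars to the lower boundary identify the two surfaces away from the marked points. The total dihedral angle $\omega_i$ around the inner edge $A_iB_i$ equals the cone angle of the lower boundary at $B_i$, and $2\pi-\omega_i$ is called the \emph{curvature} of this edge. We do not distinguish two complexes if the identity of $S$ extends to an isometry between them. Such complexes have the same $\rr$, since the decoration comes from the horospheres through the points $B_i$.

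The main result is the following theorem of~\cite{Pro}. It holds in every genus.

\begin{thm}\label{main}
Let $S$ be the surface $S_{g,n}$ with a cusp metric, and let $\kappa_1,\dots,\kappa_n$ satisfy~\eqref{GB}. Then exactly one convex complex with upper boundary $S$ has curvature $\kappa_i$ at the edge $A_iB_i$ for every $i$.
\end{thm}

Before proving it, we relate complexes to Fuchsian polyhedra. Given a polyhedral metric $d'$ with a geodesic triangulation $T$, erect a prism on each triangle and glue along the lateral faces. The horospheres through each $B_i$ match, so the upper boundary is complete and carries a decorated cusp metric. The result is therefore a complex. Every complex arises in this way from its own lower boundary.

We use the following standard fact~\cite[Section~2.4]{GGLSW}. \emph{A polyhedral metric has a canonical tessellation, with vertices at the marked points, into convex polygons inscribed in circles. Its Delaunay triangulations are exactly the subdivisions of this tessellation by diagonals.}

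\begin{lm}[cf.~\cite{Lei,Pro}]\label{del}
The complex erected on $(d',T)$ is convex if and only if $T$ is Delaunay. All Delaunay triangulations of $d'$ give the same complex, which we denote by $K(d')$.
\end{lm}

\begin{proof}
Lay out adjacent lower triangles $B_1B_2B_3$ and $B_2B_3B_4$ in $\HH^2$. Let $\varphi$ be the linear form on $\R^{1,2}$ that equals $1$ at $B_1,B_2,B_3$. The open circumdisc of the first triangle is $\{\varphi<1\}\cap\HH^2$, and the upper face over it lies in the graph $\{u+\varphi(u)w\}$. The dihedral angle over $B_2B_3$ is at most $\pi$ exactly when the vertex $B_4+w$ is not above this graph, that is, when $\varphi(B_4)\ge1$. This is the Delaunay condition. Triangles inscribed in one circle have the same $\varphi$, so the union of the prisms over a polygon of the canonical tessellation does not depend on the diagonals.
\end{proof}

\begin{prop}
Theorem~\ref{fuchs} follows from Theorem~\ref{main}.
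\end{prop}

\begin{proof}
A Fuchsian manifold $F$ is determined by its core $\Sigma$, which can be any closed hyperbolic surface of genus $g$. The ideal vertices of a polyhedron $P\subset F$ are determined by their orthogonal projections, which can form any nonempty finite set $\BB\subset\Sigma$. So pairs $(F,P)$ correspond to polyhedral metrics $d'=(\Sigma,\BB)$ with zero curvatures. We claim that $P=K(d')$.

Use the Klein model, with the invariant plane as the equatorial disc, so that its perpendiculars are vertical. Lift a Delaunay triangulation of $d'$ to the disc. The prisms over its triangles fill the region $\widetilde K$ between the disc and the graph of a piecewise affine function. By Lemma~\ref{del} this function is concave across every edge, and so it is concave. Thus $\widetilde K$ is closed and convex in $\HH^3$, and it contains the closed convex hull of its ideal vertices. Conversely, these vertices accumulate at every point of the equator. So their closed convex hull contains the disc, and hence every prism. Passing to the quotient proves the claim.

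Ideal Fuchsian polyhedra are therefore the same as convex complexes with zero curvatures, and the lower boundary of the complex recovers $(F,P)$. It remains to note that $\kappa_1=\dots=\kappa_n=0$ satisfies~\eqref{GB} when $g>1$.
\end{proof}

\section{Convex complexes and their cone angles}\label{SP}

We fix $S$ and establish two statements. The first is known from~\cite{Pro}, and the second is the key to our proof.

\begin{lm}\label{param}
For each $\rr\in\R^n$ there is exactly one convex complex $K(\rr)$ with upper boundary $S$ and decoration $\rr$. A triangulation $T$ gives this complex if and only if it is an Epstein--Penner triangulation for $\rr$.
\end{lm}

\begin{lm}\label{angle}
Let $\psi(s)=(1+e^{-2s})^{-3/2}$. The cone angles of $K(\rr)$ are
\[
\omega_i(\rr)=\int_{V_i(\rr)}\psi(b_\rr)\,dA .
\]
\end{lm}

\subsection{Proof of Lemma~\ref{param}}

Suppose that the complex $K(T,\rr)$ exists, and use coordinates at a cusp. Let $\pi-\theta_k$ be the total dihedral angle at the edge over $x_k$. Lemma~\ref{prism}(b), applied to $\Delta_{k-1}$ and $\Delta_k$, gives
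\begin{equation}\label{theta}
\theta_k=\arcsin\frac{c_k-x_k}{\sqrt{1+D_k}}-\arcsin\frac{c_{k-1}-x_k}{\sqrt{1+D_k}}
=\int_{c_{k-1}}^{c_k}\frac{dx}{\sqrt{1+q_k(x)}} .
\end{equation}
By~\eqref{legal}, $\theta_k\ge0$ exactly when the edge is legal. So the complex is convex if and only if $T$ is an Epstein--Penner triangulation.

Such a triangulation $T$ exists by Lemma~\ref{ep}(a). Each of its triangles lifts to some $\Delta_k$ in coordinates at one of its vertices, and $\langle m_{\Delta_k},m_{\Delta_k}\rangle=t_k>0$ by Lemma~\ref{vor}. Hence all the prisms exist, by Lemma~\ref{prism}(a), and $K(T,\rr)$ is a convex complex.

Let $T'$ be another Epstein--Penner triangulation for $\rr$. Apart from its lateral edges, a prism is the union of the perpendiculars dropped from its upper face to its lower plane. If $\Delta\in\widetilde T$ and $\Delta'\in\widetilde T'$ overlap, their prisms can be placed so as to have the same lower plane, by Lemmas~\ref{ep}(c) and~\ref{prism}(a). Their parts below $\Delta\cap\Delta'$ then coincide. Both complexes are assembled from these parts by matching the perpendiculars that start at the same point of $S$. So $K(T,\rr)=K(T',\rr)$. \qed

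\subsection{Proof of Lemma~\ref{angle}}

Take an Epstein--Penner triangulation for $\rr$ and use coordinates at $A_i$. Add up the dihedral angles at $\infty$ of the prisms of $\Delta_1,\dots,\Delta_N$. By Lemma~\ref{prism}(b) and periodicity,
\[
N\pi=\omega_i+\sum_{k=1}^N(\pi-\theta_k).
\]
So $\omega_i=\theta_1+\dots+\theta_N$. By~\eqref{theta} and the definition of $Q$,
\[
\omega_i=\int_0^L\frac{dx}{\sqrt{1+Q(x)}}
=\int_0^L\!\!\int_{\sqrt{Q(x)}}^\infty\frac{y\,dy\,dx}{(1+y^2)^{3/2}}
=\int_0^L\!\!\int_{\sqrt{Q(x)}}^\infty\psi(\log y)\,\frac{dy\,dx}{y^2}.
\]
By Lemma~\ref{vor}, the domain of the last integral is $W\cap\{0\le x<L\}$. It projects bijectively to $V_i(\rr)$ up to sets of measure zero, and $\log y=b_\rr$ on it. \qed

\subsection{Deduction of Theorem~\ref{unif}}\label{secdc}

For a polyhedral metric $d'$, let $U(d')$ be the cusp metric on $S_{g,n}$ given by the upper boundary of $K(d')$. Let $d_\rr$ be the lower boundary metric of $K(\rr)$. By Lemmas~\ref{del} and~\ref{param}, the metrics $d'$ with $U(d')=S$ are exactly the metrics $d_\rr$. Theorem~\ref{main} says that exactly one of them has the prescribed curvatures. So Theorem~\ref{unif} follows from the next lemma, which is known from~\cite{GGLSW,Pro}.

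\begin{lm}
Polyhedral metrics $d'$ and $d''$ are discretely conformally equivalent if and only if $U(d')=U(d'')$.
\end{lm}

\begin{proof}
Suppose that $d'$ and $d''$ are related by~\eqref{scaling} on a common Delaunay triangulation. By~\eqref{length}, the two lengths of each upper edge $A_iA_j$ differ by $2u_i+2u_j$. They become equal after a change of one of the decorations. A decorated ideal triangle is determined by its side lengths, so $U(d')=U(d'')$.

For the converse we show that all the metrics $d_\rr$ are equivalent. Let $\mathcal K(T)\subset\R^n$ be the closed set of decorations for which $T$ is an Epstein--Penner triangulation. If $\rr,\rr'\in\mathcal K(T)$, then $T$ is Delaunay for both $d_\rr$ and $d_{\rr'}$ by Lemma~\ref{del}, and~\eqref{length} gives~\eqref{scaling} with $u_i=(r_i-r_i')/2$. So $d_\rr$ and $d_{\rr'}$ are equivalent.

The sets $\mathcal K(T)$ cover $\R^n$. If $\rr\in\mathcal K(T)$, then every edge of $T$ has length at most $-2\inf b_\rr$, by Lemma~\ref{vor}. Since there are finitely many geodesics of bounded length between cusps, a bounded subset of $\R^n$ meets finitely many of the sets $\mathcal K(T)$. Thus each $\rr$ has a neighbourhood covered by the sets $\mathcal K(T)$ that contain $\rr$. The class of $d_\rr$ is therefore locally constant on $\R^n$, and so it is constant.
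\end{proof}

\section{The variational argument}\label{VA}

We now prove Theorem~\ref{main}. Put $\alpha_i=2\pi-\kappa_i$. Condition~\eqref{GB} says that
\begin{equation}\label{GB2}
\alpha_i>0\ \text{ for all } i,\qquad \sum_i\alpha_i<\area(S).
\end{equation}
By Lemma~\ref{param}, we have to show that exactly one $\rr\in\R^n$ satisfies $\omega_i(\rr)=\alpha_i$ for all $i$.

\subsection{The functional}

The function $\psi$ increases strictly from $0$ to $1$ and approaches both limits exponentially fast. Hence $\Psi(s)=\int_{-\infty}^s\psi$ is increasing, strictly convex and $1$-Lipschitz, and $\Psi(s)\ge\max(s,0)-C_0$ for some constant $C_0$. Define
\[
E(\rr)=\int_S\Psi(b_\rr)\,dA-\sum_i\alpha_ir_i .
\]
Each $b_i$ is $1$-Lipschitz and the area decays exponentially along the cusps, so $b_i$ is integrable. The inequality
\begin{equation}\label{bound}
\bigl|\,b_\rr-\max_ir_i\,\bigr|\le\sum_i|b_i|
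\end{equation}
then shows that $E$ is finite.

\begin{lm}\label{convex}
The function $E$ is strictly convex and differentiable, and
\[
\frac{\partial E}{\partial r_i}=\omega_i(\rr)-\alpha_i .
\]
\end{lm}

\begin{proof}
For each $X\in S$, the integrand $\Psi(b_\rr(X))=\max_i\Psi(b_i(X)+r_i)$ is convex in $\rr$. Consider a segment in $\R^n$, and choose $i$ such that $r_i$ is not constant on it. For all $X$ far enough in the cusp $A_i$, the integrand equals $\Psi(b_i(X)+r_i)$ on the whole segment, and so it is strictly convex there. These points $X$ form a set of positive area. Hence $E$ is strictly convex.

Fix $\rr$. Almost every $X$ belongs to just one cell $V_j(\rr)$. For such $X$ the integrand is differentiable at $\rr$, and its derivative in $r_i$ is $\psi(b_\rr(X))$ if $i=j$ and $0$ otherwise. The integrand is $1$-Lipschitz in $\rr$ and $S$ has finite area, so dominated convergence allows us to differentiate under the integral sign. The formula now follows from Lemma~\ref{angle}.
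\end{proof}

\begin{rmk}
Comparing derivatives shows that $-E$ differs by a constant from the modified discrete Hilbert--Einstein functional of~\cite{Pro}. What we have gained is its expression as an integral over $S$.
\end{rmk}

\subsection{Growth at infinity}

\begin{lm}\label{proper}
Under condition~\eqref{GB2}, $E(\rr)\to+\infty$ as $|\rr|\to\infty$.
\end{lm}

\begin{proof}
Let $R=\max(0,r_1,\dots,r_n)$. By~\eqref{bound} and the properties of $\Psi$, we have $\Psi(b_\rr)\ge R-C_0-\sum_i|b_i|$. Integrating, we get
\[
E(\rr)\ge\Bigl(\area(S)-\sum_i\alpha_i\Bigr)R+\sum_i\alpha_i\,(R-r_i)-C,
\]
where $C$ does not depend on $\rr$. The numbers $R$ and $R-r_i$ are nonnegative, and their coefficients are positive by~\eqref{GB2}. Since $|r_i|\le R+(R-r_i)$, the right-hand side tends to $+\infty$.
\end{proof}

By Lemma~\ref{proper}, $E$ attains its minimum. By Lemma~\ref{convex}, the minimum point is its only critical point, and the critical points are exactly the solutions of $\omega_i(\rr)=\alpha_i$, $i=1,\dots,n$. This proves Theorem~\ref{main}, and with it Theorems~\ref{fuchs} and~\ref{unif}. \qed

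\begin{thebibliography}{99}

\bibitem{Alex} A.~D. Alexandrov. \emph{Convex Polyhedra}. Springer, Berlin, 2005.

\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann, and B.~Aronov. Minkowski-type theorems and least-squares clustering. \emph{Algorithmica}, 20:61--76, 1998.

\bibitem{Ber} J.~Bertrand. Prescription of Gauss curvature on compact hyperbolic orbifolds. \emph{Discrete Contin. Dyn. Syst.}, 34:1269--1284, 2014.

\bibitem{BI} A.~I. Bobenko and I.~Izmestiev. Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes. \emph{Ann. Inst. Fourier}, 58:447--505, 2008.

\bibitem{BL} A.~I. Bobenko and C.~O.~R. Lutz. Decorated discrete conformal equivalence in non-Euclidean geometries. arXiv:2310.17529.

\bibitem{BPS} A.~I. Bobenko, U.~Pinkall, and B.~Springborn. Discrete conformal maps and ideal hyperbolic polyhedra. \emph{Geom. Topol.}, 19:2155--2215, 2015.

\bibitem{BSW} D.~P. Bourne, B.~Schmitzer, and B.~Wirth. Semi-discrete unbalanced optimal transport and quantization. arXiv:1808.01962.

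\bibitem{BE} B.~H. Bowditch and D.~B.~A. Epstein. Natural triangulations associated to a surface. \emph{Topology}, 27:91--117, 1988.

\bibitem{EP} D.~B.~A. Epstein and R.~C. Penner. Euclidean decompositions of noncompact hyperbolic manifolds. \emph{J. Differential Geom.}, 27:67--80, 1988.

\bibitem{Fil} F.~Fillastre. Polyhedral hyperbolic metrics on surfaces. \emph{Geom. Dedicata}, 134:177--196, 2008.

\bibitem{GGLSW} X.~Gu, R.~Guo, F.~Luo, J.~Sun, and T.~Wu. A discrete uniformization theorem for polyhedral surfaces II. \emph{J. Differential Geom.}, 109:431--466, 2018. arXiv:1401.4594.

\bibitem{GLSY} X.~Gu, F.~Luo, J.~Sun, and S.-T. Yau. Variational principles for Minkowski type problems, discrete optimal transport, and discrete Monge--Amp\`ere equations. \emph{Asian J. Math.}, 20:383--398, 2016.

\bibitem{Lei} G.~Leibon. Characterizing the Delaunay decompositions of compact hyperbolic surfaces. \emph{Geom. Topol.}, 6:361--391, 2002.

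\bibitem{LLRZ} F.~Luo, Y.~Luo, Z.~Rao, and X.~Zhao. Discrete uniformization of polyhedral surfaces. arXiv:2608.22491.

\bibitem{LW} F.~Luo and T.~Wu. Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space. arXiv:1910.08001.

\bibitem{Pen} R.~C. Penner. The decorated Teichm\"uller space of punctured surfaces. \emph{Comm. Math. Phys.}, 113:299--339, 1987.

\bibitem{Pro} R.~Prosanov. Ideal polyhedral surfaces in Fuchsian manifolds. \emph{Geom. Dedicata}, 206:151--179, 2020. arXiv:1804.05893.

\bibitem{Ri} I.~Rivin. Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space. In \emph{Lecture Notes in Pure and Appl. Math.}, vol.~156, pages 275--291. Dekker, New York, 1994.

\bibitem{Sch} J.-M. Schlenker. Hyperbolic manifolds with polyhedral boundary. arXiv:math/0111136.

\bibitem{Spr} B.~Springborn. Ideal hyperbolic polyhedra and discrete uniformization. \emph{Discrete Comput. Geom.}, 64:63--108, 2020.

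\bibitem{We} J.~R. Weeks. Convex hulls and isometries of cusped hyperbolic 3-manifolds. \emph{Topology Appl.}, 52:127--149, 1993.

\bibitem{Zh} X.~Zhao. Rigidity theorems for the Weyl problem of convex surfaces in hyperbolic 3-space. arXiv:2606.15402.

\end{thebibliography}
\end{document}
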